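\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\st}[2]{\par\medskip{\bf #1:} {\it #2}\par\medskip}
\newcommand{\rk}[1]{\par\medskip{\bf #1:} }
\newcommand{\pf}{{\it Proof}: }
\newcommand{\epf}{\hfill$\square$\par\medskip}

\begin{document}
\title[Moduli of coherent systems of genus 0]{Classification of the moduli spaces of coherent systems of genus 0}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lange and Newstead proved that the moduli spaces of $\alpha$-stable coherent systems on the projective line are smooth irreducible varieties of the expected dimension. We classify those of dimension at least $2$ up to isomorphism, for all types and all non-critical $\alpha$. Apart from one variety of dimension $5$, each is a Kronecker moduli space or has Picard number $2$. In the second case the isomorphisms are governed by the action of $GL_2(\ZZ)$ on pairs of binary quadratic forms, and the automorphism group is $PGL_2$ or $PGL_2\times\ZZ/2$.
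\end{abstract}
\maketitle

\section{Introduction}

Let $E$ be a vector bundle of rank $n$ and degree $d$ on the complex projective line and $V$ a $k$-dimensional space of sections of $E$. The pair $(E,V)$ is a {\it coherent system of type $(n,d,k)$}. For $\alpha>0$ it is {\it $\alpha$-stable} if its slope
$$\mu=\frac{d+\alpha k}{n}$$
exceeds the slope of every proper subsystem. We write $G(\alpha;n,d,k)$ for the moduli space of $\alpha$-stable systems. It changes only at finitely many {\it critical} values of $\alpha$.

Lange and Newstead \cite[Theorem 3.2]{LN} showed that a non-empty $G(\alpha;n,d,k)$ is a smooth irreducible variety of dimension
$$\beta=k(d+n-k)-n^2+1.$$
Later work concerns non-emptiness \cite{LN2,NT} and the flips for $k=1$ \cite{LN3}. In this paper we determine which varieties occur, and when two of them are isomorphic. The answer involves the binary forms
$$f=kX^2+2nXY+(d+n-k)Y^2,\qquad g_\alpha=X^2+(1+\mu)XY+(1+\alpha)Y^2.\eqno(1)$$

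In section 3 we identify $G(\alpha;n,d,k)$ with a moduli space of representations of a quiver with three vertices. Its birational type then follows from a theorem of Schofield. In section 4 we prove that it depends only on the $GL_2(\ZZ)$-class of the pair $(f,\QQ g_\alpha)$. In section 5 we show that, for non-critical $\alpha$, it is a Kronecker moduli space, or $G(2;2,4,2)$, or has Picard number $2$. Sections 6 and 7 study the ring of functions on its cotangent bundle. The main result is Theorem 8.1. It lists the Kronecker spaces without repetition, shows that every isomorphism between spaces of Picard number $2$ is accounted for by $GL_2(\ZZ)$, and proves that these spaces have automorphism group $PGL_2$ or $PGL_2\times\ZZ/2$. There is no coprimality hypothesis, and no hypothesis on the degree or on the codimension of the unstable locus. We do not classify the spaces at critical values of $\alpha$, and we do not compute the automorphisms of the Kronecker spaces.

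The use of functions on the cotangent bundle is modelled on the work of Kouvidakis and Pantev \cite{KP} and of Hwang and Ramanan \cite{HR} on vector bundles in higher genus. The description of our root system by binary forms is due to Feingold and Frenkel \cite{FF}. When $\gcd(n,d,k)=1$, the identity component of the automorphism group can also be obtained from Proposition 3.1 and the results of \cite{BBFR,BP} on vector fields.

Throughout, $n\ge2$, $k\ge1$ and $\beta\ge2$, and we put $h=\gcd(n,d,k)$. We take $\alpha$ rational, which loses no moduli spaces.

\section{Preliminaries}

For an acyclic quiver we write $\langle\ ,\ \rangle$ for the Euler form and $(\ ,\ )$ for its symmetrisation, and put $q(w)=\langle w,w\rangle$ and $p=1-q$. The simple representation $S_i$ at a vertex $i$ has class $\ep_i$, and the reflections $s_i$ generate the Weyl group $W$. Let $v$ be a dimension vector with positive entries, $R(v)$ the affine space of representations, and $v^\perp$ the group of integral linear forms vanishing on $v$. For $\theta\in v^\perp_\QQ$, a representation is {\it $\theta$-stable} if $\theta$ is negative on all its proper non-zero subrepresentations. The moduli space $M_\theta(v)$ of stable representations is open in the normal projective moduli space of semistable ones \cite{Ki}.

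Let $U_i$ be the tautological bundles. For $\chi\in v^\perp$, the line bundle $L_\chi=\bigotimes(\det U_i)^{-\chi(\ep_i)}$ descends to $M_\theta(v)$. The map $L:v^\perp\to\Pic M_\theta(v)$ is onto. Its kernel is generated by the weights of the hypersurfaces of $R(v)$ which contain no stable point, and these weights are non-zero. If there is no such hypersurface, $(v,\theta)$ is called {\it amply stable}.

For the quiver with two vertices and $m\ge3$ parallel arrows, the space of stable representations of dimension $(a,b)$ is the {\it Kronecker moduli space} $N(m;a,b)$. One has $N(m;a,b)\simeq N(m;b,a)\simeq N(m;a,ma-b)$ \cite{Dr}. In positive dimension we can therefore take $(a,b)$ {\it reduced}, meaning $1\le a\le b\le ma/2$.

\medskip
We also need the moduli space $\fM_\theta(v)$ of $\theta$-semistable modules over the preprojective algebra, with its stable locus $\fM^s_\theta(v)$. It is projective over the affine cone $\fM_0(v)$, and $\CC^*$ acts by scaling the reversed arrows. We use the following facts.

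\smallskip
(P1) \cite{CB1,BS} A non-empty $\fM_\theta(v)$ is irreducible and normal, with symplectic singularities. Its symplectic leaves are the sets of polystable modules $\bigoplus M_j^{m_j}$ for which the classes $w_j$ of the distinct stable summands and the multiplicities $m_j$ are fixed. Such a leaf has dimension $2\sum p(w_j)$. The leaves are obtained by passing repeatedly to singular loci \cite{Ka}, so isomorphisms map leaves to leaves. Stable modules exist if and only if $v$ is a positive root and $p(v)>\sum p(w_j)$ whenever $v$ is a sum of two or more positive roots $w_j$ killed by $\theta$.

\smallskip
(P2) \cite{CB2,BS}, \cite[\S3]{BC} Near such a point, $\fM_\theta(v)$ is \'etale locally the cone $\fM_0((m_j))$ of the quiver with $p(w_j)$ loops at $j$ and $-(w_i,w_j)$ edges between $i$ and $j$. This description is compatible with variation of $\theta$ and with the $L_\chi$. In particular, suppose a point of $\fM_0(v)$ has just two summands, of classes $e$ and $v-e$, and $\theta(e)\ne0$. Then $\fM_\theta(v)$ is transversally $T^*\PP^{c-1}$ over this point, where $c=-(e,v-e)$. The fibre consists of the non-split extensions, and $L_\chi$ has degree $\pm\chi(e)$ on its lines. If simple modules of class $v$ exist, the preimage in $\fM^s_\theta(v)$ of any leaf of codimension $2j$ in $\fM_0(v)$ has codimension at least $j$.

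\smallskip
(P3) \cite{Ma,Na,Lo} If $\theta(\ep_i)\ne0$, the reflection functor gives an isomorphism $\fM_\theta(v)\simeq\fM_{s_i\theta}(s_iv)$ taking $L_\chi$ to $L_{s_i\chi}$. It commutes with linear substitutions of the arrows and changes semisimplifications only by copies of $S_i$. Transposition, with suitable signs, gives $\fM_\theta(v)\simeq\fM_{-\theta}(v)$, taking $L_\chi$ to $L_{-\chi}$. These isomorphisms are Poisson, commute with $\CC^*$ and preserve stability.

\smallskip
(P4) \cite[\S1]{BS} Suppose $q(v)<0$, $\theta$ is generic, stable modules exist, and $v$ is not twice a vector with $q=-1$. Then $\fM_\theta(v)$ is locally factorial with terminal singularities.

\medskip
Now let $Q$ be the quiver $1\rightrightarrows2\leftarrow3$. We write $[k,n,l]$ for the vector $(k+l-n,k+l,k)$ and identify it with the form $kX^2+2nXY+lY^2$. Then $q[k,n,l]=n^2-kl$ and
$$\ep_1=[0,-1,0],\qquad \ep_2=[0,1,1],\qquad \ep_3=[1,0,-1].$$
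The pairings of $[k,n,l]$ with these are $-2n$, $2n-k$ and $k-l$. We put
$$\delta=[0,0,1]=(1,1,0),\qquad\omega=[2,1,2]=(3,4,2).$$
The $s_i$ are the substitutions $Y\mapsto-Y$, $X\mapsto-X-Y$ and $X\leftrightarrow Y$, so $W=GL_2(\ZZ)/\pm1$. We identify the binary form $AX^2+BXY+CY^2$ with the linear form $[k,n,l]\mapsto Ck-Bn+Al$. This identification is $W$-equivariant.

Call $[k,n,l]$ {\it reduced} if $k\ge1$ and $0\le2n\le k\le l$. A positive definite $v$ is equivalent to a unique reduced $v^+$, and the stabiliser $W_v$ of a reduced $v$ is generated by the $s_i$ which fix it. If $(v,\ep_i)>0$, every module of class $v$ has $S_i$ as a submodule or quotient. The existence of $\theta$-stable modules then forces $\theta(\ep_i)\ne0$. So in the presence of stable modules (P3) always allows us to replace $v$ by $v^+$.

By \cite[Theorem 8.1]{CB1}, the classes of simple modules for $Q$ are the $\ep_i$, $\delta$ and the reduced vectors with $k\ge2$. For the Kronecker quiver they are the $\ep_i$, the reduced vectors and their transposes. For $v=[1,0,r-1]=(r,r,1)$ with $r\ge2$, the cone $\fM_0(v)$ is the $r$th symmetric power of $\fM_0(\delta)=\CC^2/\pm1$, and a generic $\fM_\theta(v)$ is a symplectic resolution of it \cite{BC}. Thus $\fM_\theta(v)\to\fM_0(v)$ is birational and crepant whenever $v$ is reduced and $\theta$-stable modules exist.

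\section{Coherent systems as representations of a quiver}

Put $v=(d,d+n,k)$ and $\theta_\alpha(x,y,z)=x+\alpha z-\mu(y-x)$. Under the identifications above, $v$ and $\theta_\alpha$ are the forms $f$ and $g_\alpha$ of (1). Moreover $p(v)=\beta$.

\st{Proposition 3.1}{For $d>0$ and $\alpha>0$, we have $G(\alpha;n,d,k)\simeq M_{\theta_\alpha}(v)$.}

\pf By Kronecker's classification, the indecomposable representations of $1\rightrightarrows2$ have dimension $(j,j+1)$, $(j,j)$ or $(j,j-1)$. The functor $E\mapsto(H^0(E(-1))\rightrightarrows H^0(E))$ is an equivalence between globally generated bundles and direct sums of indecomposables of the first kind. Subrepresentations of such sums are again such sums.

The form $\theta_\alpha$ is positive on the other two kinds and on $S_3$. Hence a $\theta_\alpha$-stable representation of $Q$ comes from a coherent system $(E,V)$ with $E$ globally generated. By \cite[Lemma 3.1]{LN}, $E$ is also globally generated when $(E,V)$ is $\alpha$-stable. We compare the two stability conditions, writing $\theta(F,V')=\deg F+\alpha\dim V'-\mu\,\mathrm{rk}\,F$.

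Let $(E,V)$ be $\alpha$-stable. A proper non-zero subrepresentation is given by a system $(E',V')$ and a map $E'\to E$ which is injective on sections. The kernel of this map is zero or has negative degree. So, if $E''$ is the saturation of the image,
$$\theta(E',V')\le\theta(E'',V')\le0,$$
and one of the inequalities is strict.

Conversely, let the representation be stable and let $(E',V')$ be a proper subsystem. If $E'_+$ is the sum of the summands of $E'$ of non-negative degree, then $\theta(E',V')\le\theta(E'_+,V')\le0$, and again one inequality is strict.

Finally, $H^1(E(-1))=0$ and $E$ is the cokernel of $H^0(E(-1))\otimes\cO(-1)\to H^0(E)\otimes\cO$. So the correspondence holds in families and identifies the moduli functors.\epf

\st{Corollary 3.2}{A non-empty $G(\alpha;n,d,k)$ is birational to the space of $r$-tuples of $h\times h$ matrices up to conjugation, where $\beta-1=(r-1)h^2$. It is rational if $h\le4$ and stably rational if $h$ divides $420$.}

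\pf The first statement is Schofield's theorem \cite{Sc2} for $M_{\theta_\alpha}(v)$. The second is known for tuples of matrices; see \cite{LB}.\epf

The recent preprint \cite{Be} adds $h=5$ to the rational cases.

\rk{Remark 3.3} Let $d=an$ with $a\ge2$, and let $\alpha$ be small. Stability then means that $E=\cO(a)^n$ and that $V\to\CC^n\otimes H^0(\cO(a))$ is a stable Kronecker module. So $G(\alpha;n,an,k)\simeq N(a+1;k,n)$, and every Kronecker space of positive dimension occurs.

\section{The cotangent bundle}

The modules whose underlying representation is $\theta$-stable form an open subset $T^*M_\theta(v)$ of $\fM^s_\theta(v)$.

\st{Theorem 4.1}{Let $q(v)<0$, $w\in W$ and $c\in\QQ^*$. If $M_\theta(v)$ and $M_{cw\theta}(wv)$ are non-empty, they are isomorphic. In particular, a non-empty $G(\alpha;n,d,k)$ depends up to isomorphism only on the $GL_2(\ZZ)$-class of $(f,\QQ g_\alpha)$.}

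\pf Use (P3) to replace both vectors by $v^+$. The two weights then differ by a scalar and an element of $W_{v^+}$. Each generator $s_i$ of this group either fixes a given weight or satisfies the hypothesis of (P3). Transposing if $c<0$, we obtain a $\CC^*$-equivariant isomorphism $\fM^s_\theta(v)\simeq\fM^s_{cw\theta}(wv)$.

By (P1), $T^*M_\theta(v)$ is dense in $\fM^s_\theta(v)$. So $M_\theta(v)$ is the connected component of the fixed locus which contains $\lim_{t\to0}t\cdot x$ for general $x$. The same holds on the other side.\epf

\st{Lemma 4.2}{For any $\theta$, the $L_\chi$ span $\Pic(\fM^s_\theta(v))_\QQ$.}

\pf We may take $\theta$ integral. Add a vertex $\infty$ of dimension $1$ and an arrow $\iota$ from $\infty$ to some vertex $i$. Give each old vertex $j$ the weight $\theta(\ep_j)-\eta$ and give $\infty$ the weight $\eta\sum v_j$, where $\eta>0$ is small. The resulting space $\mathfrak N$ is a smooth framed quiver variety of dimension $2p(v)+2v_i-2$. McGerty and Nevins \cite[\S1]{MN} proved that every bounded complex of coherent sheaves on $\mathfrak N$ is obtained from tautological bundles by sums, shifts and cones. So the rational Chow ring of $\mathfrak N$ is generated by the Chern classes of the $U_j$.

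On $\mathfrak N$, the section $\iota$ of $U_i$ vanishes nowhere and $\iota^*\iota=0$. Thus the reversed arrow $\iota^*$ is a section of the bundle $(U_i/\cO)^*$ of rank $v_i-1$. Remove the closed set where $\iota^*=0$ and the module on the old vertices is not $\theta$-stable. In the remaining open set, the zero scheme of $\iota^*$ is the $\PP^{v_i-1}$-bundle $\pi:P\to\fM^s_\theta(v)$ of lines in $U_i$. It has codimension $v_i-1$. Its normal bundle is therefore $(U_i/\cO)^*$, which restricts to the cotangent bundle on each fibre of $\pi$.

Let $D$ be a divisor on $\fM^s_\theta(v)$. Restrict the class of the closure of $\pi^{-1}D$ in $\mathfrak N$ to $P$, and push it forward by $\pi$. By the self-intersection formula the result is $\pm v_i[D]$. It is also the push-forward of a polynomial in the Chern classes of the $U_j$. Computing equivariantly, it is therefore a combination $\sum\chi_jc_1(U_j)$. Since this class descends to $\fM^s_\theta(v)$, we have $\sum\chi_jv_j=0$.\epf

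\st{Proposition 4.3}{Let $(v,\theta)$ be amply stable for $Q$ or a Kronecker quiver, with $q(v)<0$. Then the complement of $T^*M_\theta(v)$ in $\fM_\theta(v)$ has codimension at least $2$. Consequently the graded Poisson algebra of functions on $T^*M_\theta(v)$ is the coordinate ring of $\fM_0(v^+)$.}

\pf The complement of $\fM^s_\theta(v)$ has codimension at least $2$ by (P1). Suppose a prime divisor $D$ of $\fM^s_\theta(v)$ misses $T^*M_\theta(v)$. By Lemma 4.2, some positive multiple of $D$ has class $L_\chi$. This is trivial on $M_\theta(v)$, so $\chi=0$. The multiple of $D$ is then the divisor of a unit on $T^*M_\theta(v)$. But such units come from $M_\theta(v)$, extend to $R(v)$ and are constant, a contradiction. The last assertion follows from normality and (P3).\epf

\section{Moduli spaces of Picard number less than 2}

\st{Lemma 5.1}{Suppose $M_\theta(v)\ne\emptyset$ and some hypersurface of $R(v)$ contains no semistable point. Then $M_\theta(v)$ is a moduli space of stable representations of an acyclic quiver with one vertex fewer.}

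\pf Let $F$ be the equation of an irreducible such hypersurface. It is a semi-invariant, of weight $\sigma=\langle y,\cdot\rangle$ say. The quotient by $F^j$ of a semi-invariant of weight $j\sigma$ is a regular function on the projective moduli space. So the semi-invariants of weight $j\sigma$ are the multiples of $F^j$.

By \cite{DW1}, the semi-invariants of weight $\sigma$ are spanned by determinants $c^Y$, where $Y$ has class $y$ and $c^Y(M)\ne0$ exactly when $\Hom(Y,M)=\Ext^1(Y,M)=0$. So we may take $F=c^Y$. The representation $Y$ is semistable for the weight defined by $v$. It is in fact stable, since a Jordan--H\"older filtration would factorise $F$.

The reciprocity theorem of \cite{DW1} and the generalised Fulton conjecture proved in \cite{DW2} say that, if the semi-invariants of weight $\langle y,\cdot\rangle$ on $R(v)$ form a line, then so do those of weight $-\langle\cdot,jv\rangle$ on $R(y)$, for every $j>0$. Hence the moduli space containing $Y$ is a point, and $\Ext^1(Y,Y)=0$.

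By \cite{Sc1}, the representations $M$ with $\Hom(Y,M)=\Ext^1(Y,M)=0$ form an exact subcategory equivalent to the representations of an acyclic quiver with one vertex fewer. It contains all the $\theta$-semistable $M$ of class $v$, and their stable summands remain stable in it. We obtain an injective morphism between normal irreducible projective moduli spaces of the same dimension $p(v)$. It is an isomorphism and matches the stable loci.\epf

\st{Proposition 5.2}{Suppose $\alpha$ is non-critical, $G=G(\alpha;n,d,k)\ne\emptyset$ and $(h,\beta)\ne(2,5)$. Then either $(v,\theta_\alpha)$ is amply stable, so that $\Pic G=v^\perp\simeq\ZZ^2$, or $G$ is a Kronecker space. Every reduced Kronecker vector, except $(2,2)$ for $m=3$, is amply stable.}

\pf Moving $\alpha$ slightly, we may assume that $\theta_\alpha$ kills no vector between $0$ and $v$ other than the multiples of $v_0=v/h$. The representations with a subrepresentation of class $iv_0$, where $0<i<h$, have codimension at least
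$$-\langle iv_0,(h-i)v_0\rangle=-i(h-i)q(v_0).$$
This is at least $2$ unless $(h,\beta)=(2,5)$. So the first statement follows from Lemma 5.1. The same argument proves the second, since a quiver with one vertex and no arrows has no moduli.\epf

\rk{Remark 5.3} For a given type, only the first and last non-empty moduli spaces can contain no semistable point of some hypersurface of $R(v)$. Indeed, in the notation of Lemma 5.1, multiplication by $F^i$ identifies the semi-invariants of weights $j\theta$ and $j\theta+i\sigma$. So the moduli space is constant from $\theta$ up to $\sigma$. Beyond $\sigma$ there are no semi-invariants, since otherwise some weight $j\sigma$ would have two independent ones. For $(h,\beta)\ne(2,5)$, all the intermediate non-critical spaces therefore have Picard number $2$.

\st{Proposition 5.4}{Suppose $\alpha$ is non-critical and $(h,\beta)=(2,5)$. Then a non-empty $G(\alpha;n,d,k)$ is isomorphic to $N(3;2,2)$ or to $G(2;2,4,2)$. Both have Picard number at most $1$, and the second is not a Kronecker space.}

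\pf Here $v^+=[2,0,2]$, and its weights are the forms $A(X^2-Y^2)+BXY$. Up to $\pm W_{v^+}$ and scaling, a weight is determined by $|B/A|$.

If $\fM^s_\theta(v^+)$ changes at $\theta$, some $\theta$-semistable module has at least two stable factors whose classes are not proportional to $v^+$. One of these classes $[k',n',l']$ satisfies $0\le k'+l'\le2$. It also satisfies $n'^2-k'l'\le1$ and $A(l'-k')=Bn'$. Listing the solutions gives $|B/A|\in\{0,1,2,\infty\}$. We may move $\alpha$ to avoid these values. By the proof of Theorem 4.1, the moduli space then depends only on which of the three intervals contains $|B/A|$.

For the type $(2,4,2)$, the substitution $X\mapsto X-Y$ gives $B/A=1+\alpha$. These spaces are non-empty by \cite[Proposition 5.6]{LN}. For the type $(4,8,2)$, the substitution $X\mapsto X-2Y$ gives $B/A=\alpha/2-1$. By Remark 3.3, the three intervals therefore yield $N(3;2,4)\simeq N(3;2,2)$, $N(3;2,2)$ and $G(2;2,4,2)$.

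The only Kronecker spaces of dimension $5$ are $N(6;1,1)=\PP^5$ and $N(3;2,2)$, which is the affine variety of smooth conics. The space $G(2;2,4,2)$ is not affine, since it contains the $\PP^4$ of non-split extensions of $(\cO(1),H^0(\cO(1)))$ by $(\cO(3),0)$. The extensions of one system of type $(1,2,1)$ by a different one are strictly semistable and sweep out a hypersurface in $R(v)$. So $G(2;2,4,2)$ is not projective and has Picard number at most $1$.\epf

\section{The affine cones}

The {\it type} of a leaf of $\fM_0(v)$ is the list of pairs $(w_j,m_j)$ of (P1), with the summands $S_i$ omitted. Every list of imaginary simple classes and multiplicities with $\sum m_jw_j\le v$ occurs exactly once.

\st{Proposition 6.1}{For $Q$, the variety $\fM_0(v)$ determines the reduced vector $v$. For the Kronecker quivers, it determines $m$ and the reduced vector $(a,b)$.}

\pf We count leaves of small dimension. Let $v=[k,n,l]=(x,x+n,k)$ and $\kappa=\lfloor k/2\rfloor$. The imaginary simple classes with $p\le5$ are $\delta$, $\omega$ and $(4,4,2)$, with $p=1,4,5$. Since $x\ge3k/2$ and $x+n\ge2k$, we have $j\omega\le v$ exactly when $j\le\kappa$.

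The leaves of dimension $2$ have type $(\delta,i)$ with $1\le i\le x$, so $x$ is determined. The number of leaves of any given dimension which involve only $\delta$ depends only on $x$. The other leaves of dimension $8$ have type $(\omega,j)$, so $\kappa$ is determined. In dimension $10$, the number of leaves of type $((4,4,2),j)$ depends only on $x$ and $\kappa$. The number of type $(\omega,j),(\delta,i)$ is
$$\sum_{j=1}^\kappa\min(x-3j,\ x+n-4j),$$
which is strictly increasing in $n$ for $0\le n\le\kappa$. So $n$ is determined. Finally, $\dim\fM_0(v)=2(k(x+n-k)-n^2+1)$ and $2k\le x+n$, which determines $k$.

In the Kronecker case, $p(a,b)$ is strictly increasing in $b$ on $[a,ma/2]$, and $p(a,a)=(m-2)a^2+1$. So the leaves of least positive dimension have type $((1,1),j)$ with $1\le j\le a$. Their dimension gives $m$ and their number gives $a$. Then $\dim\fM_0(v)$ gives $b$.\epf

From now on the quiver is $Q$. The functions on $\fM_0(v)$ are generated by traces of cycles. Hence adding copies of the $S_i$ gives closed embeddings $\fM_0(w)\subset\fM_0(v)$ for $w\le v$. The five cycles of length $2$ satisfy two trace relations. So for $v\ge\delta$ the functions of degree $1$ form the Lie algebra $\mathfrak{sl}_2$ of Hamiltonians for $PGL_2=\Aut\PP^1$. We call an automorphism {\it graded} if it commutes with $\CC^*$.

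\st{Lemma 6.2}{Let $v$ be reduced. Let $w\le v$ be a simple class with $q(w)<0$ and $v_1-w_1\le1$. Then every graded automorphism of $\fM_0(v)$ preserves the leaf of type $(w,1)$. It also preserves the leaf of type $(w,1),(\delta,1)$, if there is one. If $v=(r,r,1)$ with $r\ge3$, it preserves each of the two leaves of codimension $2$.}

\pf Suppose a type contains the distinct pairs $(w_j,m_j)$, each $r_j$ times. The normalisation of the closure of the leaf is $\prod S^{r_j}\fM_0(w_j)$. If the closure is normal, there is only one factor, because the closure has at most three independent functions of degree $1$.

Suppose further that $r_1\ge2$. Then $w_1=\delta$. For otherwise two simple modules of class $\delta$ could be placed in one copy of $\fM_0(w_1)$ or in two different copies, and the normalisation would not be injective. So a normal leaf closure of positive dimension is either $\fM_0(w')$, for a type $(w',m')$, or $S^r\fM_0(\delta)=\fM_0(r,r,1)$.

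The leaf of type $(w,1)$ has closure $\fM_0(w)$. By Proposition 6.1 its image has type $(w,m')$. Since $w_1\ge3$, we have $2w\not\le v$, so $m'=1$.

The image of the second leaf has dimension $2p(w)+2$. Its closure is non-normal and contains the first leaf. So its type has at least two pairs, one of which is $(w',1)$ with $w'\ge w$. If $w'\ne w$, then $p(w')>p(w)$ by (P1) and the dimension is too large. So the type is $(w,1),(\delta,i)$, and $i=1$ because $v_1-w_1\le1$.

For $v=(r,r,1)$, the leaf with $r-1$ pairs $(\delta,1)$ has normal closure. The other leaf of codimension $2$ contains both $(\delta,2)$ and $(\delta,1)$, so its closure is not normal.\epf

Let $v\ne[2,0,2]$ be reduced and let $\theta,\theta'$ be generic. By (P4), $\fM_\theta(v)$ and $\fM_{\theta'}(v)$ are crepant terminal models of $\fM_0(v)$. An automorphism $\varphi$ of $\fM_0(v)$ therefore induces an isomorphism in codimension $1$ between them, and so an isomorphism $\varphi_*$ of class groups. Over the leaves of codimension $2$ both models are the minimal resolution, so there the induced map is an isomorphism.

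\st{Proposition 6.3}{In this situation, suppose $p(v)\ge3$, $\varphi$ is graded, and $L$ identifies both class groups with $v^\perp$. Then $\varphi_*\in\pm W_v$.}

\pf Write $v=[k,n,l]$. If $s_i\in W_v$, its eigenlines in $v^\perp_\QQ$ are $\{\chi(\ep_i)=0\}$ and $\QQ(\ep_i,\cdot)$. An automorphism of the lattice $v^\perp$ which preserves both lines is one of $\pm1,\pm s_i$. There are four cases.

\rk{Case 1} $k=1$.

Both leaves of codimension $2$ are preserved. For each of them, $\varphi_*$ preserves the line of those $\chi$ for which $L_\chi$ has degree $0$ on the fibres.

For the leaf with $p(v)-1$ summands $\delta$, all multiplicities are $1$. The local quiver is a tree, apart from loops and the double edge between $\ep_1$ and $\ep_2$. Along each single edge one of the two arrows vanishes nowhere on the fibre, so the tautological line bundles at its ends agree. The line is therefore $\{\chi(\ep_1)=0\}$.

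For the other leaf all summands have class $\delta$ or $\ep_3$. The line is $\{\chi(\delta)=0\}=\QQ(\ep_1,\cdot)$. These two lines are the eigenlines of $s_1$.

\rk{Case 2} $v=j\omega$.

The group $\pm W_v$ is the full automorphism group of the root system $A_2$ spanned by $\ep_2$ and $\ep_3$ modulo $v$. We use the fact that the exceptional curves of the quiver variety resolving a Kleinian singularity represent the simple roots for the chamber of $\theta$ \cite{Kr}.

For $j\ge2$, the leaf of type $(v-\ep_2-\ep_3,1)$ is preserved. Its local quiver is a triangle, apart from loops. The two exceptional curves give a base of $A_2$.

For $j=1$, the only leaf of codimension $2$ corresponds to $\omega=\delta+\delta+\delta+\ep_2+2\ep_3$. Its local quiver is $\widetilde D_4$ with centre $\ep_3$, apart from loops. The weight $\theta$ is invariant under permutations of the three vertices $\delta$, and so is its base of $D_4$. The invariant roots are
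$$\pm\ep_3,\qquad\pm(\ep_3+3\delta),\qquad\pm(2\ep_3+3\delta),$$
and modulo $v$ these are the roots of $A_2$. The central curve and the sum of the four curves give a base of this system.

In both cases the dual of $\varphi_*$ takes a base of $A_2$ to a base, so $\varphi_*\in\pm W_v$.

\rk{Case 3} $k\ge2$, $W_v\ne1$ and $v$ is not a multiple of $\omega$.

Take $i=1$ if $n=0$, $i=2$ if $2n=k<l$, and $i=3$ if $0<2n<k=l$. Then $(v,\ep_i)=0$ and $v-\ep_i$ is a simple class. The leaf of type $(v-\ep_i,1)$ is preserved. Over it lies an irreducible divisor $D$ with fibres $\PP^1$. By (P2), $\varphi_*$ preserves $\{\chi(\ep_i)=0\}$.

In the complex $U_i\to\bigoplus U_j\to U_i$ given by the arrows at $i$, the middle term has rank $2v_i$. Suppose $\theta(\ep_i)<0$; the other case is dual. Then the second map is onto. The determinant of the map from $U_i$ to its kernel is a section of $L_{(\ep_i,\cdot)}$, which vanishes exactly where $S_i$ is a submodule. Its zeros lie over $\fM_0(v-\ep_i)$. By the last part of (P2), its divisor is a positive multiple of $D$. The same holds for $\theta'$, so $\varphi_*$ also preserves $\QQ(\ep_i,\cdot)$.

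\rk{Case 4} $0<2n<k<l$.

For $e=\delta,\ep_2,\ep_3$, the class $v-e$ is simple and $-(e,v-e)\ge3$. The leaf with summands $e$ and $v-e$ is preserved. By (P2), the resolution is small over it, and the class of $L_\chi$ on $\fM_0(v)$ is $\QQ$-Cartier along it exactly when $\chi(e)=0$. These three lines are distinct. With Lemma 4.2, this shows that $\Cl(\fM_0(v))_\QQ=v^\perp_\QQ$ and that every graded automorphism acts on this space by a scalar. Hence $\varphi_*=\pm1$.\epf

\section{Automorphisms of the cones}

Let $v\ne[2,0,2]$ be reduced, and let $\Gamma(v)$ be the group of graded Poisson automorphisms of $\fM_0(v)$ which fix the functions of degree $1$. This algebraic group is finite. Indeed, contraction with the Euler field shows that an element of its Lie algebra has a Hamiltonian of degree $1$, and this Hamiltonian is central in $\mathfrak{sl}_2$. Transposition, composed with an element of $PGL_2$, gives an element $\tau\in\Gamma(v)$.

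The group $\Gamma(v)$ acts on $C(v)=\Cl(\fM_\theta(v))_\QQ$. This space does not depend on the generic $\theta$ and has dimension at most $2$ by Lemma 4.2. The exceptional divisors are linearly independent in it. We shall show by induction that the action is almost always faithful, and we need an auxiliary result.

\st{Lemma 7.1}{Let $v=[k,n,l]\ne[2,0,2]$ be reduced with $k\ge2$. Put $e=\delta$ if $n>0$ and $e=\ep_1$ if $n=0$. Let $\chi\in v^\perp$ be non-zero with $\chi(e)=0$. Then there are $\chi$-stable modules of classes $v-e$ and $v-2e$.}

\pf Let $\Lambda=\ker\chi$. We claim that a positive vector $w\in\Lambda$ with $q(w)<0$ is a $\chi$-stable class if $\Lambda$ is not unimodular and $(w,\rho)\le0$ for all positive real roots $\rho\in\Lambda$.

These hypotheses allow us to apply (P3) whenever $(w,\ep_i)>0$, and they are preserved when we do so. We may therefore assume $w$ reduced. Then $w$ is a simple class unless $w=(r,r,1)$. In that case $(w,\delta)=-1$, so $\delta\notin\Lambda$. Hence the roots in $\Lambda$ with third entry $0$ are real. Also $p(x,y,1)=y-(y-x)^2<r$ for $(x,y,1)<w$. The claim follows from (P1).

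Put $N=kl-n^2$ and let $j\in\{1,2\}$. Suppose $n>0$. A vector $tv-s\delta\in\Lambda$ has $tn\in\ZZ$, and its pairing with $\delta$ is $-tk\ne\pm1$. So $\Lambda$ is not unimodular. If this vector is a positive real root $\rho$, then $t\ge1/n$ and $tsk=1+t^2N$. Therefore
$$(v-j\delta,\rho)=\frac1t-t(N-jk).$$
Since $q(v-j\delta)=jk-N$, it suffices that $N-jk\ge n^2$, that is, $k(l-j)\ge2n^2$. This holds unless $v=\omega$ and $j=2$. In that case $v-2\delta$ is the class of $(\cO(1),H^0(\cO(1)))$, and this module or its transpose is $\chi$-stable.

Suppose $n=0$, so that $kl\ge6$ and $q(v-j\ep_1)=j^2-kl<0$. All pairings with $\ep_1$ are even, so $\Lambda$ is not unimodular. We have $(v-j\ep_1,\ep_1)<0$. Any other positive real root in $\Lambda$ is $\rho=[tk,r,tl]$ with $t>0$ and $r^2-1=t^2kl\ge3$. Then $(v-j\ep_1,\rho)=2jr-2tkl\le0$, because $(kl-4)(r^2-1)\ge4$.\epf

\st{Proposition 7.2}{Let $v\ne[2,0,2]$ be reduced. If $v=[k,0,k]$ with $k\ge3$, then $\Gamma(v)=\{1,\tau\}$. In all other cases $\Gamma(v)$ acts faithfully on $C(v)$.}

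\pf Let $\varphi\in\Gamma(v)$ act trivially on $C(v)$. For $v=[k,0,k]$ with $k\ge3$ this is automatic, since the divisors over the leaves of types $(v-\ep_1,1)$ and $(v-\ep_3,1)$ are preserved and span $C(v)$. We use induction on $p(v)$.

Suppose first that $v=(r,r,1)$. Then $\fM_0(v)$ is the quotient of $\CC^r\otimes\CC^2$ by the Weyl group $B_r$. Lifting $\varphi$ to the universal cover of the smooth locus gives a linear map normalising $B_r$. It has the form $A\otimes A'$, with $A$ in the orthogonal normaliser of $B_r$. This normaliser is $B_r$ itself for $r\ge3$. For $r=2$ its other elements exchange the two exceptional divisors. So $A\in B_r$. Since $\varphi$ fixes the functions of degree $1$, we get $A'=\pm1$ and $\varphi=1$.

Now let $v=[k,n,l]$ with $k\ge2$. Take $e$ and $\chi$ as in Lemma 7.1, and put $u=v-e$. Choose a generic $\theta$ near $\chi$ with $\theta(e)<0$. Since $\varphi$ fixes $L_\theta$ and $L_\chi$ up to torsion, it lifts to automorphisms of $\fM_\theta(v)$ and $\fM_\chi(v)$. Let $Z\subset\fM_\chi(v)$ be the closure of the leaf with summands $e$ and $u$. Its normalisation is $\fM_\chi(e)\times\fM_\chi(u)$. The first factor is $T^*\PP^1$ if $e=\delta$ and a point if $e=\ep_1$.

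\rk{Step 1} {\it $\varphi$ preserves $Z$.}

By (P3), the general point of $Z$ lies over the leaf $Z_0$ of $\fM_0(v)$ with the following summands.
$$\begin{array}{l|l|l}
v&u^+&\text{summands}\\\hline
n=0&[k,1,l]&u^+,\ \ep_1\\
n>0,\ l>k&[k,n,l-1]&u^+,\ \delta\\
0<2n<k=l&[k-1,n,k]&u^+,\ \delta,\ \ep_3\\
4\le2n=k=l&[k-1,n-1,k-1]&u^+,\ \delta,\ \ep_2,\ \ep_3\\
v=\omega&[1,0,1]&\delta,\ \delta,\ \delta,\ \ep_2,\ \ep_3,\ \ep_3
\end{array}$$
The leaf $Z_0$ is preserved, by Lemma 6.2 or, in the last row, by its dimension.

For $n>0$ we have $\chi(\ep_3)\ne0$, and $\chi(\ep_2)=-2\chi(\ep_3)$ when $2n=k$. Consider a polystable, non-stable module over $Z_0$. It has a stable summand which does not contain the factor $u^+$ (in the last row, the factor $\ep_2$). This summand is killed by $\chi$, so it has class $e$. Thus $Z$ is the closure of the set of singular points of $\fM_\chi(v)$ over $Z_0$, and $Z$ is preserved.

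\rk{Step 2} {\it $\varphi$ acts on the normalisation of $Z$ as $1\times\varphi'$, with $\varphi'\in\Gamma(u^+)$.}

This is clear for $e=\ep_1$. For $e=\delta$, the global functions on the normalisation are those on $\fM_0(\delta)\times\fM_0(u^+)$. In degree $1$ they form $\mathfrak{sl}_2\oplus\mathfrak{sl}_2$, and $\varphi$ fixes the diagonal. The Casimir function of the first summand is zero. That of the second is not, because $u^+\ge2\delta$ and a sum of two nilpotent matrices need not be nilpotent. So $\varphi$ does not exchange the summands, and it fixes both pointwise. It therefore fixes the functions on $\fM_0(\delta)$ and preserves their Poisson centraliser, which is the ring of functions on $\fM_0(u^+)$.

\rk{Step 3} {\it $\varphi'$ acts trivially on $C(u^+)$, possibly after replacing $\varphi$ by $\tau^{-1}\varphi$ when $v=[k,0,k]$.}

Suppose $e=\delta$. For general $D\in\fM_\chi(\delta)$, the preimage of $\{D\}\times\fM^s_\chi(u)$ in $\fM_\theta(v)$ is a $\varphi$-invariant bundle with fibres $\PP(\Ext^1(M,D))=\PP^{k-1}$. Its relative canonical bundle is $K=\cO(-k)\otimes L_{(\delta,\cdot)}$. For $\eta\in v^\perp$, the restriction of $L_\eta^k$, tensored with $K^{-\eta(\delta)}$, is the pull-back of $L_{\eta'}$, where
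$$\eta'=k\eta-\eta(\delta)(\delta,\cdot)\in u^\perp.$$
The map $\eta\mapsto\eta'$ is injective because $(\delta,v)\ne0$. By Lemma 4.2, $\varphi'$ therefore acts trivially on $\Cl(\fM_\chi(u))_\QQ$.

This space is non-zero. Indeed, by Lemma 7.1, $\fM_\chi(u)$ contains a complete curve of modules $D\oplus M$ with $M$ of class $v-2\delta$. Hence the kernel of $C(u^+)\to\Cl(\fM_\chi(u))_\QQ$ is spanned by at most one exceptional divisor, which is fixed. As $\varphi'$ has finite order, the assertion follows.

Suppose $e=\ep_1$, so that $u=u^+=[k,1,l]$. If $3\le k<l$, then $\varphi'$ acts by a scalar, by Case 4 of Proposition 6.3. It fixes $L_\chi$, so the scalar is $1$. If $k=2$, the divisors over the leaves of types $(u-\ep_2,1)$ and $(u-\delta,1),(\delta,1)$ are preserved and span $C(u)$. If $3\le k=l$, the divisor over the leaf of type $(u-\ep_3,1)$ is preserved, and hence so is the other exceptional divisor if there is one. The space $\Cl(\fM_0(u))_\QQ$ has dimension at most $1$, and $\tau$ acts on it by $-1$. This proves the assertion.

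\rk{Step 4} {\it $\varphi=1$.}

The table shows that $u^+$ is never $[j,0,j]$ with $j\ge2$. By induction $\varphi'=1$, so $\varphi$ fixes $Z$ pointwise. Let $M$ be $\chi$-stable of class $v-2e$.

If $e=\delta$, consider a point $M\oplus D\oplus D'$, with $D$ and $D'$ distinct and stable of class $\delta$. By (P2), $\fM_\chi(v)$ is locally $\CC^r\times O\times O$ there, where $O$ is the closure of the minimal nilpotent orbit of $\mathfrak{sl}_k$. The subvariety $Z$ contains both $\CC^r\times O\times0$ and $\CC^r\times0\times O$.

If $e=\ep_1$, consider the point $M\oplus S_1^2$. The local model is $\CC^r\times\{A\in\mathfrak{sl}_4:A^2=0\}$. Here $Z$ contains the locus $\mathrm{rk}\,A\le1$, and the matrices in this locus span $\mathfrak{sl}_4$.

In both cases $Z$ and $\fM_\chi(v)$ have the same Zariski tangent space at the chosen point. So $\varphi$ acts trivially on this tangent space. Having finite order, it is the identity.\epf

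\section{Classification of the moduli spaces}

\st{Theorem 8.1}{Let $G=G(\alpha;n,d,k)$ be non-empty of dimension at least $2$, with $\alpha$ non-critical. Then exactly one of the following holds.
\begin{itemize}
\item[(a)] $G\simeq N(m;a,b)$ for a unique triple with $m\ge3$ and $1\le a\le b\le ma/2$.
\item[(b)] $G\simeq G(2;2,4,2)$.
\item[(c)] $G$ has Picard number $2$.
\end{itemize}
In case (c) the following statements are true.
\begin{itemize}
\item[(i)] $\Pic G$ is the group of integral forms $g=AX^2+BXY+CY^2$ with $Ck-Bn+A(d+n-k)=0$. A form $g$ is ample if and only if every point of $G$ is $g$-stable. In particular $g_\alpha$ lies in the ample cone.
\item[(ii)] Let $G'$ be another space in case (c), with form $f'$. Then $G\simeq G'$ if and only if there is $\gamma\in GL_2(\ZZ)$ with $f'=f\circ\gamma$ such that one of the maps $g\mapsto\pm g\circ\gamma$ takes the ample cone of $G$ onto that of $G'$. Every isomorphism acts on the Picard groups by such a map.
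\item[(iii)] $\Aut G$ is $PGL_2$ or $PGL_2\times\ZZ/2$. It is $PGL_2$ if the only elements of $GL_2(\ZZ)$ fixing $f$ are $\pm1$.
\end{itemize}}

\pf The three alternatives are given by Propositions 5.2 and 5.4. Uniqueness in (a) follows from Propositions 5.2, 4.3 and 6.1, together with the list of Kronecker spaces of dimension $5$ in the proof of Proposition 5.4.

In case (c), $(v,\theta_\alpha)$ is amply stable and $v^+\ne[2,0,2]$. By Proposition 4.3, $h^0(T_G)=3$. If $\beta$ were $2$, then $h=1$ and $G$ would be a smooth projective rational surface of Picard number $2$, with $h^0(T_G)\ge6$. So $\beta\ge3$.

(i) We know that $\Pic G=v^\perp$. If every point of $G$ is $g$-stable, then $G$ is open in $M_g(v)$, so $L_g$ is ample. Conversely, if $L_g$ is ample, $G$ is covered by affine sets $\{s\ne0\}$, where $s$ is a semi-invariant whose weight is a positive multiple of $g$. The preimage of such a set is affine. Its complement in the affine set $\{s\ne0\}\subset R(v)$ has codimension at least $2$, and is therefore empty. All orbits in this set are thus closed, with scalar stabilisers, and its points are $g$-stable.

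(ii) Let $\psi:G\to G'$ be an isomorphism. Move $\alpha$ and $\alpha'$ slightly so that the weights obtained on passing to $v^+$ and $v'^+$ are generic. By Proposition 4.3, the cotangent lift of $\psi$ gives a graded isomorphism $\fM_0(v^+)\simeq\fM_0(v'^+)$, and the induced map of class groups is $\psi_*$. Proposition 6.1 gives $v^+=v'^+$. Proposition 6.3 then shows that $\psi_*$ is $g\mapsto\pm g\circ\gamma$ with $f'=f\circ\gamma$. This map necessarily matches the ample cones.

Conversely, suppose such a map is given, and let $\theta'$ be the image of $g_\alpha$. By (i), $G'$ is open in $M_{\theta'}(v')$, which is isomorphic to $G$ by Theorem 4.1. By symmetry there is also an open immersion $G\to G'$. An injective endomorphism of a variety is surjective, by the Ax--Grothendieck theorem. So both immersions are isomorphisms.

(iii) The map $T^*G\to\fM_0(v^+)$ is birational, so $\Aut G$ embeds in the group of graded Poisson automorphisms of $\fM_0(v^+)$. Its action in degree $1$ gives a homomorphism to $\Aut\mathfrak{sl}_2=PGL_2$, which is split by the action of $\Aut\PP^1$. The kernel $\Gamma\subset\Gamma(v^+)$ fixes the Hamiltonians of $PGL_2$ and so commutes with $PGL_2$. Thus $\Aut G=PGL_2\times\Gamma$.

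The finite group $\Gamma$ fixes an ample class. Its image in $GL(\Pic G)$ therefore has order at most $2$ and does not contain $-1$. Both assertions now follow from Propositions 7.2 and 6.3.\epf

\st{Corollary 8.2}{Let $G$ and $G'$ be as in Theorem 8.1(c). There is an isomorphism $G\to G'$ taking the ray of $g_\alpha$ to the ray of $g'_{\alpha'}$ if and only if the pairs $(f,\QQ g_\alpha)$ and $(f',\QQ g'_{\alpha'})$ are equivalent under $GL_2(\ZZ)$.}

\pf Necessity is part (ii) of the theorem. For sufficiency, the isomorphism of Theorem 4.1 respects the $L_\chi$ by (P3).\epf

\rk{Example 8.3} The substitution $(X,Y)\mapsto(Y,X+Y)$ gives
$$G(\alpha;n,d,k)\simeq G\Bigl(\frac{2+\mu}{1+\alpha};\,d+2n-k,\,d+2n,\,d+n-k\Bigr).$$
The right-hand side is non-empty whenever the left-hand side is, because this substitution is realised by the Coxeter functor on representations of $Q$. Hence every moduli space recurs for infinitely many types.

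\rk{Example 8.4} For $k=1$, the substitution $X\mapsto X-nY$ takes $f$ to $X^2+(\beta-1)Y^2$ and $g_\alpha$ to $X^2+sXY-(\beta-1)Y^2$, where
$$s=\frac{\beta+\alpha}{n}-n.$$
For $\beta\ge3$ the only integral substitutions fixing the first form are the changes of sign of $X$ and $Y$. So $\beta$ and $|s|$ are complete invariants of the polarised spaces $G(\alpha;n,d,1)$ of Picard number $2$.

\end{document}
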